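\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\PCSP}{\operatorname{PCSP}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathsf P}
\newcommand{\cNP}{\mathsf{NP}}

\title{How Much Symmetry Makes a Promise CSP Tractable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A promise CSP asks for an assignment satisfying the weak form of a system of constraints when the strong form is known to be satisfiable. Its complexity is determined by its polymorphisms. An ordinary CSP is tractable as soon as it has one cyclic polymorphism, and a promise CSP is tractable if it has block-symmetric polymorphisms with arbitrarily large blocks. Brakensiek and Guruswami (SODA 2019) conjectured that infinitely many \emph{block-transitive} polymorphisms suffice, which would explain both facts.

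\smallskip
Assuming $\cP\ne\cNP$, we refute this conjecture with an NP-hard promise CSP on a three-element domain that has cyclic polymorphisms of every prime arity. In fact, \emph{every} finite promise CSP is log-space equivalent to one with $3$-transitive polymorphisms of infinitely many arities. We then determine, on two scales, how much symmetry is enough. Infinitely many $t$-transitive polymorphisms guarantee tractability if and only if $t\ge4$. For nondecreasing $c$, transitive symmetry groups of order at least $c(L)^L$ on $L$ coordinates guarantee it if and only if $c$ is unbounded. Finally, a tractable template and an NP-hard one can have exactly the same symmetry groups, so no condition on these groups characterizes tractability.

\smallskip
The hardness results use a few variables of the instance as references that break the symmetry for all the others. The algorithmic results show that a group of superexponential order on each orbit forces a block-symmetric minor with large blocks.
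\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The dichotomy theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} says that every constraint satisfaction problem (CSP) on a finite domain is in $\cP$ or is NP-complete. The line between the two cases is drawn by symmetry. By a theorem of Barto and Kozik~\cite{BK12}, the tractable side consists of the CSPs with a \emph{cyclic} polymorphism, that is, an operation of arity at least two that maps solutions to solutions and satisfies
\[
 f(x_1,x_2,\dots,x_L)=f(x_2,\dots,x_L,x_1).
\]
This paper asks how far that explanation extends to promise CSPs.

\subsection{Promise CSPs and symmetries of polymorphisms}

In a promise CSP each constraint has a strong form $P_i$ and a weak form $Q_i$. One must distinguish instances whose strong form is satisfiable from those whose weak form is not. Coloring a $3$-colorable graph with $100$ colors is a standard example. Polymorphisms, now functions that take tuples of $P_i$ into $Q_i$, still determine the complexity~\cite{BG21,BBKO21}. They can no longer be composed, and a condition for tractability has to involve infinitely many of them.

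Brakensiek and Guruswami~\cite{BG19} combined linear programming with equations over rings to solve promise CSPs having structured families of block-symmetric polymorphisms. With Wrochna and \v Zivn\'y~\cite{BGWZ20} they then showed that, for the decision problem, the symmetry alone is enough: the BLP+Affine algorithm works whenever there are block-symmetric polymorphisms with arbitrarily large blocks. This condition misses some tractable ordinary CSPs.

In the conclusions of~\cite{BG19}, the authors single out the polymorphic dividing line as probably the most important question in the area, and they propose a broader sufficient condition. Call a function \emph{block transitive} if its coordinates are divided into blocks so that any coordinate can be moved to any other in its block by a permutation that leaves the function unchanged.

\begin{conj}[\cite{BG19}]
A finite promise CSP with block-transitive polymorphisms whose smallest block is arbitrarily large is tractable.
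\end{conj}

The conjecture is phrased in~\cite{BG19} in terms of infinitely many such polymorphisms. The blocks have to grow, since a dictator is block transitive with blocks of size one.

There were good reasons to believe it. It holds for ordinary CSPs by the dichotomy theorem, for block-symmetric polymorphisms by~\cite{BGWZ20}, and for ordered Boolean promise CSPs by~\cite{BGS23}. Also, hardness proofs in this area usually decode a polymorphism to a few distinguished coordinates, including the recent ones for approximate graph coloring~\cite{FMW26,OAI26}. A transitive function has no distinguished coordinates.

\subsection{Our results}

The conjecture is false unless $\cP=\cNP$, already with a single block.

\begin{thm}\label{thm:example}
There is an NP-hard promise CSP, with two ternary constraints and domains of sizes three and four, that has a cyclic polymorphism of every prime arity and a weak near-unanimity polymorphism of every arity $L\ge3$.
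\end{thm}

Here \emph{weak near-unanimity} means that $f(a,\dots,a,b,a,\dots,a)$ does not depend on the position of $b$. All coordinates of a cyclic function have the same influence, so under any product measure $\nu^L$ its degree-$d$ influences are $O(d/L)$. Thus polymorphisms of vanishing low-degree influence do not give algorithms for promise CSPs either.

The example is a case of a general phenomenon. Much larger groups of symmetries can be added to any promise CSP without changing its complexity. For a group $G$ of permutations of the coordinates, call a function \emph{$G$-invariant} if it is unchanged by every element of $G$.

\begin{thm}\label{thm:universal}
Let $\mathcal G$ be any one of the following classes of transitive groups.
\begin{enumerate}
\item[(a)] The $2$-transitive groups $\AGL_1(p)$, for all primes $p$.
\item[(b)] The cyclic groups $\Z_L$, for all $L$ with at most $k$ distinct prime factors, where $k$ is fixed.
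\item[(c)] The $3$-transitive groups $\PGL_2(p)$, for $p$ in a certain infinite set of primes.
\item[(d)] The wreath products $S_m\wr\Z_p$ on $mp$ points, for all primes $p$, where $m$ is fixed.
\end{enumerate}
Then every finite promise template is log-space equivalent, in both the decision and the search version, to a finite template that has a $G$-invariant polymorphism for every $G\in\mathcal G$.
\end{thm}

So classifying the promise CSPs with such polymorphisms is the same problem as classifying all of them. Section~\ref{sec:hard} proves the theorem for every class of groups of bounded \emph{depth} or bounded \emph{breadth}, two parameters defined there.

\smallskip\noindent\textbf{Algorithmic result.}
Parts (c) and (d) cannot be improved. Once the group has superexponential order on each orbit, no further assumption on its structure is needed.

\begin{thm}\label{thm:large}
Let $\Gamma$ be a finite promise template. Suppose that for every $c$ there is a $G$-invariant polymorphism of $\Gamma$, for some $G$ that induces on each of its orbits $O$ a group of order greater than $c^{|O|}$. Then the BLP+Affine algorithm solves the decision problem $\PCSP(\Gamma)$ in polynomial time.
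\end{thm}

Together the two theorems give sharp thresholds. Say that a property of permutation groups \emph{guarantees tractability} if $\PCSP(\Gamma)\in\cP$ for every finite $\Gamma$ that has polymorphisms of infinitely many arities, each invariant under a group with that property.

\begin{cor}\label{cor:threshold}
Assume $\cP\ne\cNP$.
\begin{enumerate}
\item Being $t$-transitive guarantees tractability if and only if $t\ge4$.
\item Let $c$ be a positive nondecreasing function. Being transitive on $L$ points with order at least $c(L)^L$ guarantees tractability if and only if $c$ is unbounded.
\end{enumerate}
\end{cor}

\noindent\textbf{Symmetry is not necessary either.}
The authors of~\cite{BG19} expected some tractable promise CSPs to lack block-transitive polymorphisms. This holds in the strongest possible form.

\begin{prop}\label{prop:rigid}
There is a finite template $\Gamma$ with $\PCSP(\Gamma)\in\cP$ that has a $G$-invariant polymorphism if and only if $G$ fixes a coordinate.
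\end{prop}

The NP-complete problem 1-in-3-SAT has exactly the same invariance groups, since its polymorphisms are the dictators. Hence, unless $\cP=\cNP$, no condition on invariance groups characterizes tractability.

\smallskip\noindent\textbf{Related work and scope.}
The closest earlier negative results concern weak near-unanimity polymorphisms, a weaker condition than cyclicity. Having them in all arities guarantees neither bounded width~\cite{AD22} nor tractability~\cite{CZ24}; see the discussion in~\cite{Lar25}, where the existence of cyclic polymorphisms is also shown to be undecidable. We know of no published counterexample to the conjecture, although the proof of Theorem~\ref{thm:example} is short enough that a similar example may have been noticed informally.

Several ingredients have precedents. Our reductions make one copy of the instance for each variable, which is the hardness counterpart of the singleton algorithms in~\cite{CZ23,BHZ26}. Reductions whose variables are tuples of variables appear in~\cite{BK22}. Choosing a canonical rotation is a standard way to build cyclic functions. The counting in Lemma~\ref{lem:frame} is the usual way of bounding groups without large alternating sections, as in~\cite{BCP82}. Using a linear order to exclude symmetries, as in Proposition~\ref{prop:rigid}, is familiar from templates derived from infinite-domain CSPs~\cite{Mot25}.

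We do not prove a dichotomy for promise CSPs, and the conjecture remains open when the strong domain is Boolean. Theorem~\ref{thm:large} concerns the decision problem only. It does not enlarge the class solved by BLP+Affine; it shows that all the groups in question lead into that class.

\subsection{Overview of ideas for a special case}\label{sec:overview}

The main idea is visible in the proof of Theorem~\ref{thm:example}, which we give in full. A cyclic function of prime arity cannot prefer a coordinate by itself, but it can do so relative to any non-constant input. We therefore let each variable carry two pieces of information. The first is a \emph{reference}, which selects a coordinate. The second is a \emph{payload}, which is read at that coordinate.

Let $R=\{100,010,001\}$, $D=\{\bot,0,1\}$ and $E=\{\bot,\top,0,1\}$. The reference is whether the value differs from $\bot$, and the payload is the bit. The two constraints are
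\begin{align*}
P_1&=R\cup\{\bot\bot\bot\},&
Q_1&=R\cup\{\bot\bot\bot,\top\top\top\},\\
P_2&=\{x\in D^3:\text{exactly one entry is not }\bot\},&
Q_2&=(E^3\setminus\{\bot,\top\}^3)\cup\{\top\bot\bot,\bot\top\bot,\bot\bot\top\}.
\end{align*}
The map that fixes $\bot$ and sends $0$ and $1$ to $\top$ takes each $P_i$ into $Q_i$, so this is a promise template.

\smallskip\noindent\textbf{Polymorphisms.}
For each nonempty proper subset $S$ of the $L$ coordinates, choose $\iota(S)\in S$. For $x\in D^L$ with support $S=\{j:x_j\ne\bot\}$, put
\[
f(x)=\begin{cases}\bot&\text{if $S$ is empty},\\ \top&\text{if $S$ contains every coordinate},\\ x_{\iota(S)}&\text{otherwise}.\end{cases}
\]
Apply $f$ to the three columns of a matrix with $L$ rows. If the rows lie in $P_1$, the columns have the same support $S$, and the output is $\bot\bot\bot$, $\top\top\top$, or row $\iota(S)$, which lies in $R$. If the rows lie in $P_2$, the three supports partition the coordinates. When all outputs lie in $\{\bot,\top\}$, each support is empty or full, so exactly one is full. Hence $f$ is a polymorphism.

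For $a\ne b$, the value $f(a,\dots,a,b,a,\dots,a)$ is $b$ if $a=\bot$, is $a$ if $b=\bot$, and is $\top$ otherwise. So $f$ is a weak near-unanimity function. If $L$ is prime, rotations act freely on the nonempty proper subsets of $\Z_L$. Choose $\iota$ on one set in each orbit and extend it by $\iota(S+1)=\iota(S)+1$. Then $f$ is cyclic.

\smallskip\noindent\textbf{Hardness.}
Let $\Psi$ be an instance of the NP-complete CSP with the single relation $R$~\cite{Sch78}. We may assume that its clause hypergraph is connected. Indeed, any two variables $u,v$ can be joined by clauses $(u,a,b)$, $(b,c,d)$, $(d,e,v)$ on five new variables, and these are satisfiable for all values of $u$ and $v$.

Create a variable $y_{u,v}$ for every pair of variables of $\Psi$. For each clause $(a,b,c)$, impose
\[
P_1(y_{u,a},y_{u,b},y_{u,c})\ \text{ for every }u,\qquad\text{and}\qquad P_2(y_{a,a},y_{b,b},y_{c,c}).
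\]
If $s$ satisfies $\Psi$, a strong solution is given by $y_{u,v}=s(v)$ when $s(u)=1$, and $y_{u,v}=\bot$ when $s(u)=0$.

Conversely, take a weak solution. By $Q_1$ and connectivity, for each $u$ the values $(y_{u,v})_v$ are all $\bot$, all $\top$, or all in $\{0,1\}$. If the third case occurs for some $u$, these values satisfy $\Psi$. If it never occurs, set $s(u)=1$ exactly when $y_{u,u}=\top$; then $Q_2$ says that $s$ satisfies $\Psi$. This proves Theorem~\ref{thm:example}.

\smallskip
For larger groups one reference only shrinks the group to a subgroup, and we need several. The method must fail for the full symmetric group, which no bounded number of references can break. Theorem~\ref{thm:large} shows that every group of superexponential order behaves like the symmetric group in this respect.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and lists the results we cite. Section~\ref{sec:hard} proves Theorem~\ref{thm:universal}. Section~\ref{sec:large} proves Theorem~\ref{thm:large} and Corollary~\ref{cor:threshold}, and can be read independently of Section~\ref{sec:hard}. Section~\ref{sec:rigid} proves Proposition~\ref{prop:rigid}. Section~\ref{sec:conclusion} discusses what remains open.

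\section{Preliminaries}\label{sec:prelim}

\subsection{Promise constraint satisfaction}

A \emph{finite promise template} $\Gamma$ consists of nonempty finite sets $D$ and $E$, a map $\phi:D\to E$, and finitely many \emph{constraints} $(P_i,Q_i)$. Here $P_i\subseteq D^{a_i}$ and $Q_i\subseteq E^{a_i}$ with $a_i\ge1$, and $\phi(P_i)\subseteq Q_i$.

An \emph{instance} is a set $V$ of variables with a list of constraints applied to tuples of variables. A \emph{strong solution} is a map $V\to D$ satisfying the relations $P_i$. A \emph{weak solution} is a map $V\to E$ satisfying the relations $Q_i$. The decision problem $\PCSP(\Gamma)$ is to accept the instances with a strong solution and reject those with no weak solution. The search problem is to find a weak solution of an instance that has a strong one.

We say that $\Gamma$ \emph{reduces} to $\Gamma'$ if there is a log-space map $\Psi\mapsto\Psi'$ on instances with two properties. If $\Psi$ has a strong solution, then so does $\Psi'$. Any weak solution of $\Psi'$ can be converted in logarithmic space into a weak solution of $\Psi$. Such a map reduces both the decision and the search problem. Two templates are \emph{equivalent} if each reduces to the other.

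A \emph{polymorphism} of arity $L$ is a function $f:D^L\to E$ such that, for every $i$ and every matrix whose $L$ rows lie in $P_i$, applying $f$ to the columns gives a tuple of $Q_i$. We view inputs as maps $[L]\to D$. If $f$ is a polymorphism and $\lambda:[L]\to Z$ is any map to a finite set, the \emph{minor} $z\mapsto f(z\circ\lambda)$ on $D^Z$ is also a polymorphism. So is each \emph{dictator} $x\mapsto\phi(x(j))$.

A function is \emph{block symmetric of width at least $w$} if its coordinates can be partitioned into blocks of size at least $w$ so that it is invariant under every permutation preserving each block.

\begin{thm}[{\cite{BGWZ20}}]\label{thm:bgwz}
If a finite template $\Gamma$ has block-symmetric polymorphisms of arbitrarily large width, then the polynomial-time BLP+Affine algorithm solves $\PCSP(\Gamma)$.
\end{thm}

\subsection{Permutation groups}

A group $G\le S_L$ acts on inputs by $(gx)(j)=x(g^{-1}j)$. A function $f$ is $G$-invariant if $f(gx)=f(x)$ for all $g$ and $x$. We write $G_x$ for the stabilizer of an input or a point $x$, and $G_S$ for the setwise stabilizer of $S\subseteq[L]$. The group induced on an invariant set $O$ is $G^O$. A group is \emph{$t$-transitive} if it is transitive on ordered $t$-tuples of distinct points. We write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity.

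We use the following known facts.
\begin{enumerate}
\item[(F1)] A primitive group of degree $d$ that does not contain $A_d$ has order at most $4^d$~\cite{PS80}.
\item[(F2)] For $d\ge7$, every subgroup of index $d$ in $A_d$ is a point stabilizer~\cite{DM96}.
\item[(F3)] If $K_1,\dots,K_r$ are distinct normal subgroups of a group $N$ with nonabelian simple quotients, then $N\to\prod_jN/K_j$ is onto~\cite{DM96}.
\item[(F4)] Every $4$-transitive group of degree $d\ge25$ contains $A_d$. This rests on the classification of finite simple groups~\cite{DM96}.
\item[(F5)] There is a constant $C$ such that $\Omega(p^2-1)\le C$ for infinitely many primes $p$. This is a sieve result; see~\cite{AST00} and Heath-Brown's appendix to~\cite{BLS19}.
\end{enumerate}
The last two facts are used only for the statements about $3$- and $4$-transitive groups.

\section{Adding Symmetry without Changing Complexity}\label{sec:hard}

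\subsection{Lifting a template}

The following construction attaches one reference to every variable.

\begin{framed}
\noindent\textbf{The lift $\Gamma^+$.} The strong domain is $D\times D$, whose elements are pairs (reference, payload). The weak domain is the disjoint union $D\sqcup E$, and $\phi^+(u,v)=u\in D$. There is one constraint $\mathrm{eq}$, and there are two constraints for each $(P_i,Q_i)$.
\begin{itemize}
\item $\mathrm{eq}$ is binary. Strongly, the two references are equal. Weakly, the two values are the same element of $D$, or both lie in $E$.
\item $\mathrm{ref}_i$ has arity $a_i$. Strongly, the tuple of references lies in $P_i$. Weakly, some value lies in $E$, or the tuple lies in $P_i$.
\item $\mathrm{pay}_i$ has arity $a_i$. Strongly, all references are equal and the tuple of payloads lies in $P_i$. Weakly, all values are the same element of $D$, or the tuple lies in $Q_i$.
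\end{itemize}
\end{framed}

The map $\phi^+$ takes each strong relation into the corresponding weak one, so $\Gamma^+$ is a finite promise template.

\begin{lem}\label{lem:equiv}
The templates $\Gamma$ and $\Gamma^+$ are equivalent.
\end{lem}

\begin{proof}
Let $\Psi$ be an instance of $\Gamma$ on variables $V$. Form an instance of $\Gamma^+$ on $V\times V$. Apply $\mathrm{eq}$ to $(u,u)$ and $(u,v)$ for all $u,v$. For each constraint of $\Psi$, say of type $i$ on $(v_1,\dots,v_a)$, impose
\[
\mathrm{ref}_i\big((v_1,v_1),\dots,(v_a,v_a)\big)\qquad\text{and}\qquad
\mathrm{pay}_i\big((u,v_1),\dots,(u,v_a)\big)\ \text{ for every }u\in V.
\]
A strong solution $s$ of $\Psi$ gives the strong solution $(u,v)\mapsto(s(u),s(v))$.

Let $h$ be a weak solution of the new instance. Suppose that $h(u,u)\in E$ for some $u$. By $\mathrm{eq}$, all values $h(u,v)$ lie in $E$, and by the constraints $\mathrm{pay}_i$ the map $v\mapsto h(u,v)$ is a weak solution of $\Psi$. If there is no such $u$, the constraints $\mathrm{ref}_i$ make $v\mapsto h(v,v)$ a strong solution of $\Psi$, and we compose it with $\phi$.

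In the other direction, take an instance of $\Gamma^+$. Delete all constraints $\mathrm{eq}$ and $\mathrm{ref}_i$, and replace each $\mathrm{pay}_i$ by $(P_i,Q_i)$ on the same variables. The payloads of a strong solution of the old instance form a strong solution of the new one. A weak solution of the new instance takes all its values in $E$. It therefore satisfies the weak forms of the deleted constraints, and is a weak solution of the old instance.
\end{proof}

The lift gains symmetry because a non-constant reference cuts the group down to a set stabilizer.

\begin{lem}\label{lem:lift}
Let $G\le S_L$ and let $O$ be an orbit of $G$. Suppose that $\Gamma$ has a $G_S$-invariant polymorphism of arity $L$ for every nonempty proper $S\subset O$. Then $\Gamma^+$ has a $G$-invariant polymorphism of arity $L$.
\end{lem}

\begin{proof}
In each $G$-orbit of nonempty proper subsets of $O$, choose a representative $T$ and a $G_T$-invariant polymorphism $f_T$. For $S=hT$ with $h\in G$, define $f_S(y)=f_T(h^{-1}y)$. This does not depend on the choice of $h$, by the invariance of $f_T$. Each $f_S$ is a polymorphism of $\Gamma$, and
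\[
f_{gS}(gy)=f_S(y)\qquad\text{for all }g\in G.
\]
Fix a linear order on $D$. For $x\in D^L$, let $S(x)$ be the set of points of $O$ at which $x|_O$ takes its least value. Then $S(gx)=gS(x)$. An input of $\Gamma^+$ is a pair $x,y\in D^L$ of references and payloads. Define
\[
F(x,y)=\begin{cases}d\in D&\text{if $x$ is constant on $O$ with value }d,\\ f_{S(x)}(y)\in E&\text{otherwise}.\end{cases}
\]
The two equivariance identities show that $F$ is $G$-invariant.

It remains to check the constraints. In $\mathrm{eq}$ and $\mathrm{pay}_i$ all columns have the same reference $x$. Either all outputs are the same element of $D$, or all are obtained by applying the one polymorphism $f_{S(x)}$ to the payloads. In both cases the weak form holds. In $\mathrm{ref}_i$, suppose no output lies in $E$. Then every reference is constant on $O$, so the output is the tuple of references in any row $j\in O$. This tuple lies in $P_i$.
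\end{proof}

\subsection{Groups of bounded depth}

The depth of a group is the number of times Lemma~\ref{lem:lift} must be applied to reach a dictator.

\begin{df}
A permutation group has \emph{depth $0$} if it fixes a point. It has \emph{depth at most $r+1$} if it has an orbit $O$ such that the stabilizer of every nonempty proper subset of $O$ has depth at most $r$.
\end{df}

A one-point orbit satisfies the condition vacuously. By induction, depth at most $r$ implies depth at most $r+1$.

\begin{thm}\label{thm:depth}
For every $r$, every finite template is equivalent to a finite template that has a $G$-invariant polymorphism for every group $G$ of depth at most $r$.
\end{thm}

\begin{proof}
Apply the lift $r$ times. The result is equivalent to the original template by Lemma~\ref{lem:equiv}. For $r=0$, the dictator at a point fixed by $G$ is $G$-invariant. The induction step is Lemma~\ref{lem:lift}.
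\end{proof}

\begin{lem}\label{lem:examples}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] A group with an orbit of size $s$ has depth at most $s-1$. A $p$-group with an orbit of size $p^d$ has depth at most $d$.
\item[(ii)] Every group $G$ has depth at most $\Omega(|G|)$.
\item[(iii)] The group $\AGL_1(p)$ has depth at most $1$.
\item[(iv)] The group $S_m\wr\Z_p$, acting on $p$ blocks of size $m$, has depth at most $m$.
\end{enumerate}
\end{lem}

\begin{proof}
If $S$ is a nonempty proper subset of an orbit $O$ of $G$, then $G_S$ is a proper subgroup of $G$ and has an orbit strictly inside $O$. Orbits of $p$-groups have $p$-power size. Parts (i) and (ii) follow by induction.

For (iii), the stabilizer of a nonempty proper subset of $\mathbb F_p$ contains no nontrivial translation. It therefore embeds in $\mathbb F_p^\times$ and is cyclic. Its generator is the identity or a map $x\mapsto\alpha x+\beta$ with $\alpha\ne1$, and so has a fixed point.

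For (iv), every subgroup $H$ permutes the $p$ blocks transitively or trivially. Hence an orbit of $H$ either lies in one block or meets all blocks in the same number $a\ge1$ of points. We show by induction on $a$ that, in the second case, $H$ has depth at most $a$. Let $O$ be such an orbit, let $S\subset O$ be nonempty and proper, and let $O'\subseteq S$ be an orbit of $H_S$. If $O'$ lies in one block, then $|O'|\le a$, and $H_S$ has depth at most $a-1$ by (i). Otherwise $O'$ meets every block in the same number of points, and this number is less than $a$. Then $H_S$ has depth at most $a-1$ by induction. Taking $H$ to be the whole group gives (iv).
\end{proof}

\subsection{Groups of bounded breadth}

For a group such as $\Z_{2^n}$, references taken in an arbitrary order may shrink the stabilizer $n$ times. But the subgroups form a chain, so one \emph{well-chosen} reference is as good as all of them. Our second construction makes every weak solution exhibit such a choice.

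\begin{df}
A group has \emph{breadth at most $k$} if, among any $k+1$ of its subgroups, one contains the intersection of the other $k$.
\end{df}

\begin{thm}\label{thm:breadth}
For every $k\ge1$, every finite template is equivalent to a finite template that has a $G$-invariant polymorphism for every permutation group $G$ of breadth at most $k$.
\end{thm}

\begin{proof}
\emph{The template.} The new strong domain is $D^k\times D$. We write its elements as $(\bar u;v)$, with $k$ references $\bar u=(u_1,\dots,u_k)$ and a payload $v$. The new weak domain is $E\sqcup\{*\}$, and $(\bar u;v)$ is mapped to $\phi(v)$.

Each constraint is given by a pattern. Its strong form consists of all evaluations of the pattern in $D$, and its weak form is stated beside it.
\begin{enumerate}
\item For each $j\in[k]$, the pattern $(\bar u;u_j)$. The value is not $*$.
\item The pattern whose $k+1$ entries are $(u_0,\dots,u_{j-1},u_{j+1},\dots,u_k;u_j)$ for $j=0,\dots,k$. Not all the values are $*$.
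\item The pattern $(\bar u';u_1),\dots,(\bar u';u_k),(\bar u;v),(\bar u';v)$. If none of the first $k+1$ values is $*$, neither is the last.
\item For each $i$, the pattern $(\bar u;v_1),\dots,(\bar u;v_{a_i})$, restricted to $(v_1,\dots,v_{a_i})\in P_i$. Some value is $*$, or the tuple lies in $Q_i$.
\end{enumerate}
The map $(\bar u;v)\mapsto\phi(v)$ never takes the value $*$, so this is a promise template.

\emph{Equivalence.} Given an instance $\Psi$ of $\Gamma$ on $V$, take $V^k\times V$ as the set of variables. Impose patterns 1--3 for all substitutions of elements of $V$. Impose pattern 4 for every $\bar u\in V^k$ and every constraint of $\Psi$. A strong solution of $\Psi$, applied entrywise, is a strong solution of the new instance.

Let $h$ be a weak solution. Say that $\bar u$ \emph{covers} $v$ if $h(\bar u;v)\ne*$. We claim that some $\bar u$ covers all of $V$. Suppose that $\bar u$ covers a set $W$ but not the variable $v$. Apply pattern 2 with $u_0=v$. For some $j\ge1$, the tuple $\bar u'=(v,u_1,\dots,u_{j-1},u_{j+1},\dots,u_k)$ covers $u_j$. By pattern 1 it also covers $v$ and the other entries of $\bar u$. By pattern 3 it then covers $W$. So $\bar u'$ covers $W\cup\{v\}$, and the claim follows by induction. Such a tuple can be found in logarithmic space by trying all of $V^k$. By pattern 4, the map $v\mapsto h(\bar u;v)$ is a weak solution of $\Psi$.

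In the other direction, delete the constraints of types 1--3, and replace each constraint of type 4 by the corresponding $(P_i,Q_i)$. The payloads of a strong solution remain a strong solution. A weak solution of the resulting instance never uses $*$, so it also satisfies the deleted constraints.

\emph{Polymorphisms.} Let $G\le S_L$ have breadth at most $k$. An input is a tuple $\bar x=(x_1,\dots,x_k)$ of elements of $D^L$ together with some $y\in D^L$. Put $G_{\bar x}=\bigcap_jG_{x_j}$. Choose a representative in every $G$-orbit of tuples. If $\bar x=g\bar z$ for the representative $\bar z$, define
\[
F(\bar x;y)=\begin{cases}\phi\big(y(g(1))\big)&\text{if }G_{\bar x}\le G_y,\\ *&\text{otherwise}.\end{cases}
\]
If also $\bar x=g'\bar z$, then $g'g^{-1}\in G_{\bar x}$. In the first case this element fixes $y$, so $y(g'(1))=y(g(1))$. Hence $F$ is well defined. It is $G$-invariant because, for $h\in G$, we have $h\bar x=(hg)\bar z$ and $(hy)(hg(1))=y(g(1))$.

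The columns of a matrix with rows in one of the strong relations form that relation's pattern, evaluated at elements of $D^L$. Pattern 1 is preserved because $G_{\bar x}\le G_{x_j}$. Pattern 2 is preserved by the definition of breadth, and pattern 3 by transitivity of inclusion. In pattern 4 all columns have the same $\bar x$. If no output is $*$, the outputs are obtained by applying $\phi$ to the payloads of the single row $g(1)$, and so lie in $Q_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

Parts (a) and (d) follow from Theorem~\ref{thm:depth} and parts (iii) and (iv) of Lemma~\ref{lem:examples}.

For (c), take the infinitely many primes with $\Omega(p^2-1)\le C$ given by (F5). The group $\PGL_2(p)$ is $3$-transitive on the $p+1$ points of the projective line and has order $p(p^2-1)$. By Lemma~\ref{lem:examples}(ii) its depth is at most $C+1$, so Theorem~\ref{thm:depth} applies.

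For (b), subgroups of $\Z_L$ correspond to divisors of $L$, and intersection corresponds to the greatest common divisor. Given $k+1$ divisors, choose for each prime dividing $L$ one divisor in which that prime has the least exponent. At most $k$ are chosen, and any divisor left over is a multiple of their greatest common divisor. So $\Z_L$ has breadth at most $k$, and Theorem~\ref{thm:breadth} applies.\qed

\section{Large Groups Force Block Symmetry}\label{sec:large}

A group of large order need not contain a transposition, and its action on one orbit may be tied to its action on another. We show that it nevertheless permutes some partition of the coordinates as a product of large symmetric groups.

\subsection{Symmetric labelings}

\begin{df}
Let $G$ act on a finite set $Y$. A \emph{symmetric labeling of width $w$} is a map $\lambda:Y\to Z_1\sqcup\dots\sqcup Z_s$, with $|Z_j|\ge w$ for all $j$, that has the following property. For every permutation $\sigma$ of the labels that preserves each $Z_j$, there is $g\in G$ with $\lambda\circ g=\sigma\circ\lambda$.
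\end{df}

If $Y'\to Y$ is $G$-equivariant, composing it with a symmetric labeling of $Y$ gives a symmetric labeling of $Y'$.

\begin{lem}\label{lem:minor}
If $f$ is $G$-invariant and $\lambda$ is a symmetric labeling of $[L]$ of width $w$, then the minor $z\mapsto f(z\circ\lambda)$ is block symmetric of width at least $w$.
\end{lem}

\begin{proof}
For $\sigma$ and $g$ as in the definition, $f(z\circ\sigma\circ\lambda)=f(z\circ\lambda\circ g)=f(z\circ\lambda)$.
\end{proof}

\subsection{Finding alternating groups}

\begin{df}
A \emph{frame} for $G$ consists of a finite $G$-set $Y$, a $G$-invariant partition of $Y$ into \emph{cells} of size at least $7$, and a normal subgroup $N$ of $G$ that preserves every cell and induces exactly the alternating group on it. The frame is \emph{independent} if $N^Y$ is the full direct product of these alternating groups.
\end{df}

\begin{lem}\label{lem:frame}
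Let $O$ be an orbit of $G$, and let $m\ge7$. If $|G^O|>m^{2|O|}$, then $O$ maps equivariantly onto a frame whose cells have size greater than $m$.
\end{lem}

\begin{proof}
Take a maximal chain $\Sigma_0,\dots,\Sigma_t$ of $G$-invariant partitions of $O$, from the partition into points to the partition with one part. Let $K_j$ be the kernel of the action of $G$ on $\Sigma_j$. Each part of $\Sigma_j$ contains the same number $d_j\ge2$ of parts of $\Sigma_{j-1}$. By maximality of the chain, its stabilizer induces a primitive group $H_j$ on them.

We have $|G^O|=\prod_{j=1}^t|K_j:K_{j-1}|$ and $\sum_{j=1}^t|\Sigma_{j-1}|\le2|O|$. So for some $j$,
\[
m^{|\Sigma_{j-1}|}<|K_j:K_{j-1}|\le|H_j|^{|\Sigma_j|}.
\]
Since $|\Sigma_{j-1}|=d_j|\Sigma_j|$, this gives $|H_j|>m^{d_j}$. It follows that $d_j>m$, because $|H_j|\le d_j^{d_j}$. By (F1), it also follows that $H_j$ contains $A_{d_j}$.

Let $Y=\Sigma_{j-1}$, divided into cells according to $\Sigma_j$. On each cell, $K_j$ induces a normal subgroup of $H_j$. This subgroup is nontrivial on some cell, as $K_j\ne K_{j-1}$, and hence on every cell, as $G$ is transitive on cells. It is therefore the alternating or the symmetric group. Take $N=[K_j,K_j]$.
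\end{proof}

The next lemma identifies the cells on which $N$ acts in the same way.

\begin{lem}\label{lem:merge}
Every frame maps equivariantly onto an independent frame with the same $N$, by a map that takes each cell bijectively onto a cell.
\end{lem}

\begin{proof}
Identify $y$ and $y'$ when $N_y=N_{y'}$. This equivalence relation is $G$-invariant because $N$ is normal. Distinct points of one cell have distinct stabilizers. If points $y,y'$ of two cells are identified, then so are $ny$ and $ny'$ for every $n\in N$, so the two cells have the same image. The quotient is therefore a frame, and cells map bijectively onto cells.

Suppose that $N$ has the same kernel $K$ on two cells. Then $N/K\cong A_d$, where $d$ is the size of both cells. The stabilizer of a point in the second cell has index $d$ in $N/K$, so by (F2) it is also the stabilizer of a point in the first. Thus the two cells have been identified. Distinct cells of the quotient therefore have distinct kernels, and (F3) gives independence.
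\end{proof}

\subsection{Combining the orbits}

\begin{lem}\label{lem:combine}
Let $w\ge1$. Let $Y_1,\dots,Y_b$ be transitive $G$-sets, each of which is an independent frame with cells of size at least $5w+2$. (The normal subgroups may differ.) Then $Y=Y_1\sqcup\dots\sqcup Y_b$ has a symmetric labeling of width $w$.
\end{lem}

\begin{proof}
We use induction on $b$; the case $b=0$ is trivial. Replacing $G$ by $G^Y$, we may assume that the action is faithful.

Let $M_i$ be the product of the alternating groups on the cells of $Y_i$. By independence it is a normal subgroup of $G^{Y_i}$. It is a minimal normal subgroup, because $G$ permutes its simple factors transitively. Distinct points have distinct stabilizers in $M_i$, so its centralizer in $G^{Y_i}$ is trivial. Hence $M_i$ is the only minimal normal subgroup of $G^{Y_i}$.

Choose a minimal normal subgroup $N$ of $G$. For each $i$, either $N$ acts trivially on $Y_i$, or it maps isomorphically onto a minimal normal subgroup of $G^{Y_i}$, which must be $M_i$. Let $Y'$ be the union of the $Y_i$ of the second kind, and let $Y''$ be the union of the others. By faithfulness $Y'$ is nonempty. It is a frame with normal subgroup $N$. All its cells have the same size $d$, since each of the corresponding $M_i$ is isomorphic to $N$. By Lemma~\ref{lem:merge}, and because labelings pull back, we may replace $Y'$ by an independent frame.

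As $d-5w\ge2$, we can write $d=2a+3a'$ with $a,a'\ge w$. Take label sets $Z_2$ and $Z_3$ of sizes $a$ and $a'$. Call a map $Y'\to Z_2\sqcup Z_3$ \emph{balanced} if, in every cell, it uses each label of $Z_2$ twice and each label of $Z_3$ three times. Balanced maps stay balanced when precomposed with an element of $G$, or postcomposed with a permutation that preserves $Z_2$ and $Z_3$.

Any two balanced maps differ by precomposition with an element of $N$. Indeed, on each cell they differ by some permutation, which can be made even by also exchanging two points with the same label. By independence, one element of $N$ realizes these even permutations on all cells at once.

Fix a balanced map $\lambda'$ on $Y'$. By induction, $Y''$ has a symmetric labeling $\lambda''$ of width $w$, whose labels we take to be disjoint from $Z_2\sqcup Z_3$. Let $\sigma'$ and $\sigma''$ be block-preserving permutations of the two sets of labels. Choose $g\in G$ with $\lambda''\circ g=\sigma''\circ\lambda''$. The maps $\lambda'\circ g$ and $\sigma'\circ\lambda'$ are balanced, so some $n\in N$ satisfies
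\[
\lambda'\circ g\circ n=\sigma'\circ\lambda'.
\]
Since $n$ acts trivially on $Y''$, we also have $\lambda''\circ g\circ n=\sigma''\circ\lambda''$. Thus $\lambda'$ and $\lambda''$ together form a symmetric labeling of $Y$ of width $w$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:large} and Corollary~\ref{cor:threshold}}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $w\ge1$ and put $m=5w+2$. Apply the hypothesis with $c=m^2$ to obtain a group $G\le S_L$ and a $G$-invariant polymorphism. By Lemmas~\ref{lem:frame} and~\ref{lem:merge}, every orbit of $G$ maps equivariantly onto an independent frame with cells of size greater than $m$. Each of these frames is transitive, being the image of an orbit. Lemma~\ref{lem:combine} gives a symmetric labeling of their disjoint union, and hence of $[L]$, of width $w$. By Lemma~\ref{lem:minor}, $\Gamma$ has a block-symmetric polymorphism of width at least $w$. Since $w$ is arbitrary, Theorem~\ref{thm:bgwz} applies.
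\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By (F4), a $4$-transitive group of large degree $L$ has order at least $L!/2$, which eventually exceeds $c^L$ for every constant $c$. Both positive statements therefore follow from Theorem~\ref{thm:large}.

For the negative statements, apply Theorem~\ref{thm:universal} to 1-in-3-SAT. Part (c) gives an NP-hard template with $3$-transitive polymorphisms of infinitely many arities, which settles $t\le3$. If the function $c$ is bounded by $c_0$, choose $m$ with $m!\ge c_0^m$. For $L=mp$, the transitive group $S_m\wr\Z_p$ has order at least $(m!)^p\ge c_0^L$, and part (d) gives the required NP-hard template.
\end{proof}

\section{A Tractable Template without Symmetries}\label{sec:rigid}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $D=\{0,1\}^2$, $E=\{-1,0,1\}$ and $\phi(x,y)=\sgn(x-y)$. A strong value is a pair of bits, and a weak value is a comparison between them. As before, we list each constraint as a pattern, now evaluated at bits, followed by its weak form.
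\begin{enumerate}
\item $(x,x)$. The value is $0$.
\item $(1,0)$. The value is not $0$.
\item $(x,y),(y,z),(x,z)$. The values are $\sgn(\alpha-\beta)$, $\sgn(\beta-\gamma)$, $\sgn(\alpha-\gamma)$ for some integers $\alpha,\beta,\gamma$.
\item $(x,y),(x\wedge z,y\wedge z)$. If the first value is $0$, so is the second.
\item $(x,y),(x',y'),(x\vee x',y\vee y')$. If the first two values are $0$, so is the third.
\end{enumerate}
The map $\phi$ satisfies all five weak forms.

\emph{The algorithm.} Give each variable two \emph{halves}, and compute the smallest equivalence relation on halves with the following properties. Halves that carry the same letter in a constraint of type 1 or 3 are equivalent. In a constraint of type 4 or 5, if each variable but the last has equivalent halves, then so does the last. This takes polynomial time.

Every strong solution gives equivalent halves the same bit. We may therefore reject if some constraint of type 2 is applied to a variable with equivalent halves. Otherwise, number the equivalence classes by distinct integers, and give each variable the sign of the difference between the numbers of its two halves. This is a weak solution.

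\emph{The symmetries.} If $G$ fixes a coordinate, the dictator at that coordinate is $G$-invariant. Suppose instead that $G\le S_L$ fixes no coordinate and that $f$ is a $G$-invariant polymorphism. Write its inputs as pairs $x,y\in\{0,1\}^L$.

Let $g\in G$ and $s=f(x,gx)$. By invariance, $f(g^jx,g^{j+1}x)=s$ for every $j$. By constraint 3 and induction, $f(x,g^jx)=s$ for every $j\ge1$. Taking $j$ to be the order of $g$ and using constraint 1, we get $s=0$.

Now let $e_i$ be the indicator vector of a coordinate $i$, and choose $g\in G$ with $g(i)\ne i$. We have shown that $f(e_i,e_{g(i)})=0$. Constraint 4 with $z=e_i$ gives $f(e_i,\mathbf 0)=0$. This holds for every $i$, so repeated use of constraint 5 gives $f(\mathbf 1,\mathbf 0)=0$. This contradicts constraint 2.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Transitive symmetry is neither sufficient nor necessary for the tractability of a promise CSP. Any future characterization must give the same answer for $\Gamma$ and for its lift $\Gamma^+$, although the lift has cyclic polymorphisms of every prime arity whatever $\Gamma$ is. This suggests examining polymorphisms \emph{conditionally} on part of their input. The polymorphisms in Section~\ref{sec:overview} treat all coordinates alike, yet become dictators once a non-constant reference is fixed. We close with three questions.

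First, does the conjecture of~\cite{BG19} hold when the strong domain is Boolean? Our variables need three values to hold both a reference and a payload, and we see no way to manage with two.

Second, do cyclic polymorphisms of \emph{all} arities guarantee tractability? Theorem~\ref{thm:universal}(b) rules this out for arities with a bounded number of distinct prime factors, but the template grows with that number.

Third, fix a prime $p$ and let $W_d$ be the $d$-fold wreath power of $\Z_p$, acting on $p^d$ points. By Theorem~\ref{thm:depth} and Lemma~\ref{lem:examples}(i), for any fixed $d$ there is an NP-hard template with a $W_d$-invariant polymorphism for every prime $p$. Does having $W_d$-invariant polymorphisms for one $p$ and \emph{every} $d$ guarantee tractability? For an ordinary CSP, composing a $p$-ary cyclic polymorphism with itself produces such a family. A positive answer would therefore contain the algorithmic half of the CSP dichotomy theorem, as the original conjecture would have.

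\begin{thebibliography}{BGWZ20}

\bibitem[AD22]{AD22} A.~Atserias and V.~Dalmau. Promise constraint satisfaction and width. In \emph{SODA}, 2022.

\bibitem[AST00]{AST00} K.~Alladi, R.~Solomon, and A.~Turull. Finite simple groups of bounded subgroup chain length. \emph{J. Algebra}, 231, 2000.

\bibitem[BBKO21]{BBKO21} L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v sal. Algebraic approach to promise constraint satisfaction. \emph{J. ACM}, 68(4), 2021.

\bibitem[BCP82]{BCP82} L.~Babai, P.~J. Cameron, and P.~P. P\'alfy. On the orders of primitive groups with restricted nonabelian composition factors. \emph{J. Algebra}, 79, 1982.

\bibitem[BG19]{BG19} J.~Brakensiek and V.~Guruswami. An algorithmic blend of LPs and ring equations for promise CSPs. In \emph{SODA}, 2019. arXiv:1807.05194.

\bibitem[BG21]{BG21} J.~Brakensiek and V.~Guruswami. Promise constraint satisfaction: Algebraic structure and a symmetric Boolean dichotomy. \emph{SIAM J. Comput.}, 50(6), 2021.

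\bibitem[BGS23]{BGS23} J.~Brakensiek, V.~Guruswami, and S.~Sandeep. Conditional dichotomy of Boolean ordered promise CSPs. \emph{TheoretiCS}, 2, 2023.

\bibitem[BGWZ20]{BGWZ20} J.~Brakensiek, V.~Guruswami, M.~Wrochna, and S.~\v Zivn\'y. The power of the combined basic linear programming and affine relaxation for promise constraint satisfaction problems. \emph{SIAM J. Comput.}, 49(6), 2020. arXiv:1907.04383.

\bibitem[BHZ26]{BHZ26} L.~Barto, M.~Hadek, and D.~Zhuk. Toward a uniform algorithm and uniform reduction for constraint problems. arXiv:2604.06335, 2026.

\bibitem[BK12]{BK12} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Log. Methods Comput. Sci.}, 8(1), 2012.

\bibitem[BK22]{BK22} L.~Barto and M.~Kozik. Combinatorial gap theorem and reductions between promise CSPs. In \emph{SODA}, 2022.

\bibitem[BLS19]{BLS19} T.~C. Burness, M.~W. Liebeck, and A.~Shalev. On the length and depth of finite groups, with an appendix by D.~R. Heath-Brown. \emph{Proc. London Math. Soc.}, 119, 2019.

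\bibitem[Bul17]{Bul17} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem[CZ23]{CZ23} L.~Ciardo and S.~\v Zivn\'y. CLAP: A new algorithm for promise CSPs. \emph{SIAM J. Comput.}, 52(1), 2023.

\bibitem[CZ24]{CZ24} L.~Ciardo and S.~\v Zivn\'y. The periodic structure of local consistency. Preprint, 2024.

\bibitem[DM96]{DM96} J.~D. Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem[FMW26]{FMW26} Y.~Fei, D.~Minzer, and S.~Wang. On the hardness of $4$-to-$1$ games with perfect completeness. arXiv:2610.12378, 2026.

\bibitem[Lar25]{Lar25} A.~Larrauri. Ineffectiveness for search and undecidability of PCSP meta-problems. arXiv:2504.04639, 2025.

\bibitem[Mot25]{Mot25} A.~Mottet. Algebraic and algorithmic synergies between promise and infinite-domain CSPs. arXiv:2501.13740, 2025.

\bibitem[OAI26]{OAI26} OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, \texttt{github.com/openai/math}, 2026.

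\bibitem[PS80]{PS80} C.~E. Praeger and J.~Saxl. On the orders of primitive permutation groups. \emph{Bull. London Math. Soc.}, 12, 1980.

\bibitem[Sch78]{Sch78} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{STOC}, 1978.

\bibitem[Zhu20]{Zhu20} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM}, 67(5), 2020.

\end{thebibliography}

\end{document}
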